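\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\rep}{\mathrm{rep}}
\newcommand{\even}{\mathrm{even}}
\newcommand{\dif}{\mathrm{dif}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\del}{\mathrm{del}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\la}{\lambda}
\allowdisplaybreaks

\begin{document}

\title[Partitions with prescribed perimeter]{An identity and an optimal inequality for partitions with prescribed perimeter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lin, Xiong and Yan showed that even parts and repeated parts are equidistributed over the partitions of a given perimeter. For the parts outside $\{1,d+2,2d+3,\ldots\}$ and the part-differences smaller than $d$, they obtained an inequality. We extend their identity from the odd numbers to an arbitrary set of positive integers. We also prove that their inequality holds for the much sparser set $\{1\}\cup\{d+2+2^di:i\geq0\}$, even in the increasing convex order, and that both $d+2$ and $2^d$ are best possible. Finally, we give a family of identities that joins Straub's theorem to Euler's.
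\end{abstract}

\maketitle

\section{Introduction}

A \emph{partition} is a finite weakly decreasing sequence $\la=(\la_1,\la_2,\ldots)$ of positive integers, called its parts. We write $\ell(\la)$ for the number of parts. The \emph{size} of $\la$ is the sum of its parts, and the \emph{perimeter} of a nonempty partition is
$$
\Gamma(\la)=\la_1+\ell(\la)-1.
$$
Let $\HH_n$ be the set of partitions with perimeter $n$. For $d\geq1$ and a set $A$ of positive integers, put
$$
\dif_d(\la)=|\{1\le i<\ell(\la):\la_i-\la_{i+1}<d\}|\quad\text{and}\quad\out_A(\la)=|\{1\le i\le\ell(\la):\la_i\notin A\}|.
$$
Let $M_d=\{1,d+2,2d+3,\ldots\}$ consist of the positive integers congruent to $1$ modulo $d+1$. Then $\rep=\dif_1$ counts repeated parts and $\even=\out_{M_1}$ counts even parts.

By Euler's theorem, partitions of a given size into odd parts and into distinct parts are equinumerous. Straub~\cite{Str} discovered that size may be replaced by perimeter. This is the case $d=1$ of the following result of Fu and Tang~\cite{FT}.

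\begin{theorem}[Straub, Fu--Tang]\label{thm:FT}
The equations $\dif_d(\la)=0$ and $\out_{M_d}(\la)=0$ have equally many solutions in $\HH_n$.
\end{theorem}

Lin, Xiong and Yan~\cite{LXY} compared the two statistics on the whole of $\HH_n$.

\begin{theorem}[Lin--Xiong--Yan]\label{thm:LXY}
For all $n,d\geq1$,
\begin{align}
\sum_{\la\in\HH_n}t^{\rep(\la)}&=\sum_{\la\in\HH_n}t^{\even(\la)},\label{eq:LXY1}\\
\sum_{\la\in\HH_n}\dif_d(\la)&\geq\sum_{\la\in\HH_n}\out_{M_d}(\la).\label{eq:LXY2}
\end{align}
Moreover, there is a bijection $\phi_d$ of $\HH_n$ with $\dif_d(\la)\geq\out_{M_d}(\phi_d(\la))$, in which one side vanishes only if the other does.
\end{theorem}

Several related results have appeared since. Waldron~\cite{Wal} derived another refinement of Theorem~\ref{thm:FT} from a theorem on compositions. Chen, Hernandez, Shields and Swisher~\cite{CHSS} extended Theorem~\ref{thm:FT} to an arbitrary residue class. Gray, Payne, Swisher and Watson~\cite{GPSW} compared the numbers of partitions in $\HH_n$ with parts from two different sets. They also conjectured an inequality of Franklin type for large $n$, which has now been proved; see Cuthbertson~\cite{Cut}. As far as we know, no extension of~\eqref{eq:LXY1} to arbitrary sets of parts, and no optimal form of~\eqref{eq:LXY2}, has been given. The aim of this paper is to supply both.

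Let $A=\{a_1<a_2<\cdots\}$ be any set of positive integers, finite or infinite. Call a partition with parts $\nu_1\leq\cdots\leq\nu_k$, listed in increasing order, \emph{$A$-spaced} if $k\leq|A|$,
$$
\nu_1\geq a_1\quad\text{and}\quad\nu_{i+1}-\nu_i\geq a_{i+1}-a_i-1\quad(1\leq i<k).
$$
The empty partition is $A$-spaced. Let $\del_A(\la)$ be the least number of parts that must be deleted from $\la$ to leave an $A$-spaced partition. Our first result needs no hypothesis on $A$.

\begin{theorem}\label{thm:id}
For every set $A$ of positive integers and every $n\geq1$,
\begin{equation}\label{eq:id}
\sum_{\la\in\HH_n}t^{\del_A(\la)}=\sum_{\la\in\HH_n}t^{\out_A(\la)}.
\end{equation}
\end{theorem}

A partition is $M_d$-spaced exactly when its parts differ by at least $d$. Thus $\del_{M_1}=\rep$, and we recover~\eqref{eq:LXY1}. In general, $\ell(\la)-\del_{M_d}(\la)$ is the \emph{$d$-measure} of Andrews, Bhattacharjee and Dastidar (see~\cite{ACL}). Deleting each $\la_i$ with $i<\ell(\la)$ and $\la_i-\la_{i+1}<d$ shows that $\del_{M_d}\leq\dif_d$, so~\eqref{eq:LXY2} also follows from~\eqref{eq:id}. For instance, when $A=M_2$ and $n=5$, both sides of~\eqref{eq:id} equal
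$$
3+5t+3t^2+4t^3+t^4,
$$
and $(3,2,1)$ is the only partition in $\HH_5$ with $\del_{M_2}<\dif_2$.

Our second and main result determines how far the set $M_d$ in~\eqref{eq:LXY2} can be thinned out. Write $A(r)=|A\cap\{1,\ldots,r\}|$ and
$$
K_d=\{1\}\cup\{d+2+2^di:i\geq0\}.
$$

\begin{theorem}\label{thm:ineq}
Fix $d\geq1$ and a set $A$ of positive integers, and consider the inequalities
\begin{equation}\label{eq:ineq}
\sum_{\la\in\HH_n}f(\dif_d(\la))\geq\sum_{\la\in\HH_n}f(\out_A(\la))\qquad\text{for all }n\geq1.
\end{equation}
\begin{enumerate}[\rm(i)]
\item If $A(r)\geq K_d(r)$ for all $r$, then~\eqref{eq:ineq} holds for every nondecreasing convex function $f$.
\item If~\eqref{eq:ineq} holds for $f(j)=j$, then $A(r)\geq K_d(r)$ for all $r\leq d+2$ and for infinitely many $r$.
\end{enumerate}
In particular, if $A=\{1\}\cup\{a,a+b,a+2b,\ldots\}$ with $a\geq2$ and $b\geq1$, then~\eqref{eq:ineq} holds for $f(j)=j$ if and only if it holds for all nondecreasing convex $f$, if and only if
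$$
a\leq d+2\quad\text{and}\quad b\leq2^d.
$$
\end{theorem}

Inequality~\eqref{eq:LXY2} is the case $f(j)=j$, $a=d+2$, $b=d+1$. The true threshold for the modulus is therefore exponential in $d$. The conclusion of (i) is known in probability as the increasing convex order. Convexity cannot be dropped for any $b>d+1$; see Remark~\ref{rem:convex}.

Lin, Xiong and Yan also asked for a common generalization of a result of theirs, in which the perimeter is fixed, and Wilf's refinement of Euler's theorem, in which the size is fixed. Our last result provides one for the underlying theorems of Straub and Euler. Let
$$
\Gamma_{a,b}(\la)=\sum_{i\leq a}\la_i+\sum_{i>a}\min(\la_i,b),
$$
where $\la_i=0$ for $i>\ell(\la)$. This counts the cells of the Young diagram that lie in the first $a$ rows or the first $b$ columns.

\begin{theorem}\label{thm:euler}
For all $n,k\geq1$, the number of partitions into distinct parts with $\Gamma_{2k-1,1}=n$ equals the number of partitions into odd parts with $\Gamma_{k,2k-1}=n$.
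\end{theorem}

This is Straub's theorem when $k=1$ and Euler's theorem when $k\geq n$.

Theorems~\ref{thm:id}, \ref{thm:ineq} and~\ref{thm:euler} are proved in Sections~\ref{sec:2}, \ref{sec:3} and~\ref{sec:4}. In Section~\ref{sec:5} we solve the two generating function problems posed in~\cite{LXY} and say what remains open.

\section{Proof of Theorem~\ref{thm:id}}\label{sec:2}

\subsection{A bijective proof}
We use the usual boundary encoding, as in~\cite{FT,LXY}. If the part $i$ occurs $m_i$ times in $\la$, let
$$
w(\la)=0\,1^{m_1}\,0\,1^{m_2}\cdots0\,1^{m_{\la_1}}.
$$
This identifies $\HH_n$ with the set of $01$-words $w_0w_1\cdots w_n$ with $w_0=0$ and $w_n=1$. The \emph{height} of a position is the number of $0$'s strictly to its left. Each letter $1$ represents a part equal to its height.

Define $\Phi_A(\la)\in\HH_n$ by the following rule: \emph{in $w(\la)$, complement each letter $w_i$ with $1\leq i\leq n-1$ whose height in $w(\la)$ lies in $A$.} For $A=M_d$ this is a nonrecursive description of the inverse of the map $\phi_d$ of~\cite{LXY}, on which it is modelled. What we add is the arbitrary set $A$ and the exact statistic that the map transports. Theorem~\ref{thm:id} is contained in the next statement.

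\begin{theorem}\label{thm:bij}
The map $\Phi_A$ is a bijection of $\HH_n$, and $\del_A(\Phi_A(\la))=\out_A(\la)$. Moreover, the parts of $\Phi_A(\la)$ can be split into
\begin{itemize}
\item an $A$-spaced partition with $A(\la_1)$ parts, and
\item a partition $\rho$ obtained by applying a strictly increasing map to the parts of $\la$ outside $A$.
\end{itemize}
\end{theorem}

\begin{proof}
Put $w=w(\la)$ and $w'=w(\Phi_A(\la))$. Whether $w_i$ is complemented depends only on $w_0\cdots w_{i-1}$, so $w$ can be recovered from $w'$ from left to right. Hence $\Phi_A$ is a bijection.

Let $\kappa=A(\la_1)$ and $g_k=a_{k+1}-a_k-1$, with $a_{|A|+1}=\infty$ if $A$ is finite. For $1\le k\leq\kappa$, the positions of height $a_k$ in $w$ form a nonempty interval $I_k$. On $I_k$, the word $w$ reads $1\cdots10$ if $a_k<\la_1$. If $a_k=\la_1$, it reads $1\cdots1$ and $I_k$ ends at position $n$. In both cases $w'$ reads $0\cdots01$ on $I_k$. Let $q_k$ be the last position of $I_k$, and let $\nu_k$ be the part that it represents in $w'$. Outside these intervals, $w$ and $w'$ agree.

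There are $a_1$ zeros before $I_1$, and $g_k$ zeros between $I_k$ and $I_{k+1}$. Hence $\nu_1\geq a_1$ and $\nu_{k+1}\geq\nu_k+g_k$, so $\nu_1,\ldots,\nu_\kappa$ form an $A$-spaced partition. The other $1$'s of $w'$ are those which represent in $w$ a part $s\notin A$. In $w'$ such a letter represents
\begin{equation}\label{eq:shift}
s'=\begin{cases}s&\text{if }s<a_1,\\ \nu_k+s-a_k-1&\text{if }a_k<s<a_{k+1}.\end{cases}
\end{equation}
In the second case $\nu_k\leq s'<\nu_k+g_k$, so $s\mapsto s'$ is strictly increasing. This gives the required splitting.

It remains to show that no more than $\kappa$ parts of $\Phi_A(\la)$ can form an $A$-spaced partition. Suppose that the $1$'s of $w'$ at positions $p_1<\cdots<p_l$ form one. We show by induction on $k\leq l$ that $k\leq\kappa$ and $p_k\geq q_k$. By~\eqref{eq:shift}, each $1$ before $q_1$ (each $1$ of $w'$, if $\kappa=0$) represents a part smaller than $a_1$. This settles $k=1$. If $k<l$ and $p_k\geq q_k$, then $p_{k+1}>q_k$, and the part at $p_{k+1}$ is at least $\nu_k+g_k$. By~\eqref{eq:shift}, each $1$ strictly between $q_k$ and $q_{k+1}$ (each $1$ after $q_k$, if $k=\kappa$) represents a smaller part. Hence $k+1\leq\kappa$ and $p_{k+1}\geq q_{k+1}$.
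\end{proof}

\begin{example}
Let $A=\{2,5,6\}$ and $\la=(6,5,4,2,2,1)$. With the intervals $I_k$ in brackets,
$$
010[110]010[10][1]\longmapsto010[001]010[01][1].
$$
So $\Phi_A(\la)=(7,7,5,4,1)$, which splits into the $A$-spaced partition $(7,7,4)$ and $\rho=(5,1)$.
\end{example}

\subsection{Two consequences}
By Theorem~\ref{thm:bij}, $\ell(\Phi_A(\la))=A(\la_1)+\out_A(\la)$. Summing over $\HH_n$ gives the following formula.

\begin{cor}\label{cor:mean}
For every $A$ and $n$,
$$
\sum_{\la\in\HH_n}\out_A(\la)=\sum_{\la\in\HH_n}\bigl(\ell(\la)-A(\la_1)\bigr).
$$
\end{cor}

As in~\cite{GPSW}, let $FD_{j,k}(n)$ count the partitions in $\HH_n$ in which exactly $j$ part sizes occur at least $k$ times, and let $FO_{j,k}(n)$ count those in which exactly $j$ part sizes are divisible by $k$. The inequality $FD_{j,k}(n)\geq FO_{j,k}(n)$ holds for large $n$~\cite{Cut}. Its cumulative form holds for every $n$.

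\begin{cor}
For all $n\geq1$, $k\geq2$ and $j\geq0$,
$$
\sum_{i\leq j}FD_{i,k}(n)\geq\sum_{i\leq j}FO_{i,k}(n).
$$
\end{cor}

\begin{proof}
Let $A$ consist of the nonmultiples of $k$. Then $a_{i+1}-a_i-1=1$ whenever $k-1$ divides $i$, so no $A$-spaced partition has $k$ equal parts. Hence a size that occurs at least $k$ times in $\Phi_A(\la)$ occurs in $\rho$. The number of sizes in $\rho$ is the number of sizes in $\la$ that are divisible by $k$.
\end{proof}

The case $j=0$ is an inequality of Amdeberhan, Andrews and Ballantine~\cite{AAB}, proved combinatorially by Waldron~\cite{Wal}.

\section{Proof of Theorem~\ref{thm:ineq}}\label{sec:3}

For power series in $x$, write $F\succeq G$ if no coefficient of $F-G$ is negative. Throughout this section, $c_+=\max(c,0)$ and
$$
m=2^d,\qquad y=\frac{x}{1-x},\qquad D=1-x-x^{d+1},\qquad\tau=\frac{x(1-x^d)}{D}.
$$
Note that $m\geq d+1$, that $1-\tau=(1-2x)/D$, and that
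\begin{equation}\label{eq:tau}
\tau=\frac{x+x^2+\cdots+x^d}{1-x^dy}=\sum_{z\geq0}x^{z+1}y^{\lfloor z/d\rfloor}\succeq0.
\end{equation}

\subsection{Reduction to an inequality between power series}
We first show that $\out_A$ depends monotonically on $A$ in distribution. The case $j=1$ of this monotonicity is the $S$--$T$ inequality of~\cite{GPSW}.

\begin{lemma}\label{lem:mono}
Let $s_1<s_2<\cdots$ be the positive integers not in $A$. For $j\geq1$,
\begin{equation}\label{eq:tail}
T_{A,j}:=\sum_{\out_A(\la)\geq j}x^{\Gamma(\la)}=\sum_k\binom{k+j-2}{j-1}x^{k+j-1}\frac{y^{s_k-k}}{1-y}.
\end{equation}
Consequently, if $A(r)\geq B(r)$ for all $r$, then $T_{B,j}\succeq T_{A,j}$.
\end{lemma}

\begin{proof}
Cut $w(\la)$ just after the $j$-th letter $1$ whose height is not in $A$, and let $s_k$ be that height. Besides this letter, the prefix contains $s_k$ zeros, $j-1$ ones distributed among the heights $s_1,\ldots,s_k$, and any number of ones at each of the $s_k-k$ smaller heights in $A$. The suffix is empty or is any word ending in $1$, so it contributes $1+x/(1-2x)=1/(1-y)$. As $w(\la)$ has $\Gamma(\la)+1$ letters, we get~\eqref{eq:tail}.

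If $A(r)\geq B(r)$ for all $r$ and $s_k$ exists, then the $k$-th positive integer outside $B$ exists and is at most $s_k$. Since $y^i/(1-y)\succeq y^{i+1}/(1-y)$, the last claim follows term by term.
\end{proof}

It therefore suffices to prove (i) for $A=K_d$. A nondecreasing convex function on the nonnegative integers has the form $f(i)=f(0)+\sum_{j\geq0}c_j(i-j)_+$ with all $c_j\geq0$. So we may also assume that $f(i)=(i-j)_+$.

Building a partition from its smallest part and its successive differences gives the formula
\begin{equation}\label{eq:dif}
\sum_{n\ge1}\sum_{\la\in\HH_n}t^{\dif_d(\la)}x^{n-1}=\frac1{D-tx(1-x^d)}=\frac1D\sum_{i\geq0}t^i\tau^i
\end{equation}
of~\cite{LXY}. Hence
\begin{equation}\label{eq:U}
\sum_{n\ge1}\sum_{\la\in\HH_n}(\dif_d(\la)-j)_+\,x^{n-1}=\frac{\tau^{j+1}}{D(1-\tau)^2}=\tau^jU,\quad\text{where }U=\frac{x(1-x^d)}{(1-2x)^2}.
\end{equation}

For the other side, let $u$ be any $01$-word, with length $|u|$ and with $|u|_0$ zeros and $|u|_1$ ones. For $0\leq e<m$, let $Y_e(u)$ be the number of $1$'s in $u$ whose height is not congruent to $e$ modulo $m$. Put
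$$
V_{e,j}=\sum_u(Y_e(u)-j)_+\,x^{|u|}.
$$
Removing the first letter of $u$ shows that, for $j\geq1$,
\begin{equation}\label{eq:V}
V_{e,j}=xV_{e,j-1}+xV_{e-1,j}\quad(1\leq e<m),\qquad V_{0,j}=yV_{m-1,j}.
\end{equation}
The last equation is a rearrangement of $V_{0,j}=xV_{0,j}+xV_{m-1,j}$.

If $\la\in\HH_n$ and $\la_1\geq2$, write $w(\la)=0\,1^c\,0\,v$ and set $u=v\,0^c$. If $\la_1=1$, set $u=0^{n-1}$. Since $v$ ends in $1$, the map $\la\mapsto u$ is a bijection from $\HH_n$ to $\{0,1\}^{n-1}$. A part $s\geq2$ becomes a $1$ of height $s-2$, and $s\in K_d$ exactly when $s-2\equiv d\pmod m$. Thus $\out_{K_d}(\la)=Y_d(u)$, and (i) is reduced to
\begin{equation}\label{eq:goal}
\tau^jU\succeq V_{d,j}\qquad(j\geq0).
\end{equation}

To prove this by induction, we need a bound for every residue $e$. Define
$$
R_e=\begin{cases}U-\dfrac{(d-e)x^d}{1-2x}&\text{if }0\leq e\leq d,\\[3mm]
U+\dfrac{e-d}{m(1-2x)}&\text{if }d\leq e<m.\end{cases}
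$$
We will show that $\tau^jR_e\succeq V_{e,j}$ for all $e$ and $j$. Since $R_d=U$, this contains~\eqref{eq:goal}.

\subsection{The first moment}
The next lemma is the case $j=0$. For $e=d$, it already proves~\eqref{eq:LXY2} with $K_d$ in place of $M_d$.

\begin{lemma}\label{lem:base}
We have $R_e\succeq V_{e,0}$ for $0\leq e<m$.
\end{lemma}

\begin{proof}
The words of length $N$ contain $N2^{N-1}$ ones in total. For $N<d$ we therefore have $[x^N]R_e\geq N2^{N-1}\geq[x^N]V_{e,0}$. Now let $N\geq d$. Both cases of the definition give
$$
[x^N]R_e=N2^{N-1}-\frac{2^N}{m}\Bigl(\frac{N+d}2-e\Bigr).
$$

Complementing one letter does not change its own height. Hence the words of length $N$ contain, in total, as many $1$'s as $0$'s of height congruent to $e$. Let $\langle c\rangle\in\{0,\ldots,m-1\}$ denote the residue of $c$ modulo $m$. The $0$'s of $u$ have heights $0,1,\ldots,|u|_0-1$, so the number of them with height congruent to $e$ is
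$$
\Bigl\lceil\frac{|u|_0-e}m\Bigr\rceil=\frac{|u|_0-e+\langle e-|u|_0\rangle}m.
$$
The sum of these numbers over $u\in\{0,1\}^N$ equals $N2^{N-1}-[x^N]V_{e,0}$. It follows that
\begin{equation}\label{eq:gap}
[x^N](R_e-V_{e,0})=\frac1m\sum_{u\in\{0,1\}^N}\Bigl(\langle e-|u|_0\rangle-\frac d2\Bigr).
\end{equation}

Fix the last $N-d$ letters of $u$, and let $v$ be the word formed by the first $d$. Then $\langle e-|u|_0\rangle=\langle c+|v|_1\rangle$ for some $c\in\{0,\ldots,m-1\}$ independent of $v$. There are $m$ words $v$, and $c+|v|_1<2m$, so
$$
\sum_v\Bigl(\langle c+|v|_1\rangle-\frac d2\Bigr)=m\bigl(c-|\{v:|v|_1\geq m-c\}|\bigr).
$$
At least $m-c$ words satisfy $|v|_1<m-c$. Indeed, if $m-c\leq d+1$, then $|v|_1$ takes each of the values $0,\ldots,m-c-1$, and otherwise all $m$ words qualify. So the last sum is nonnegative, and hence so is~\eqref{eq:gap}.
\end{proof}

\subsection{The inductive step}
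The series $\tau^jR_e$ satisfy~\eqref{eq:V} with $\succeq$ in place of equality, as we now check.

\begin{lemma}\label{lem:step}
We have $\tau R_e\succeq xR_e+x\tau R_{e-1}$ for $1\leq e<m$, and $R_0\succeq yR_{m-1}$.
\end{lemma}

\begin{proof}
Put
$$
Q=\frac{1-mx^d}{1-2x}=\sum_{h=0}^{d-1}2^hx^h\quad\text{and}\quad\Delta_e=\tau R_e-xR_e-x\tau R_{e-1}.
$$
Since $(1-x)\tau-x=-x^{d+1}(1-2x)/D$, we have
\begin{equation}\label{eq:Delta}
D\Delta_e=x^2(1-x^d)(R_e-R_{e-1})-x^{d+1}(1-2x)R_e.
\end{equation}
There are three cases.

\smallskip\noindent\emph{Case 1: $1\leq e\leq d$.}
Here $R_e-R_{e-1}=x^d/(1-2x)$, and~\eqref{eq:Delta} gives
$$
\Delta_e=\frac{(d-e)x^{2d+1}}D\succeq0.
$$

\smallskip\noindent\emph{Case 2: $e=d+p$ with $1\leq p\leq m-d-1$.}
Here $R_e-R_{e-1}=1/(m(1-2x))$, and~\eqref{eq:Delta} gives
$$
\Delta_e=\frac{x^2}m\sum_{i\geq0}b_ix^i,\quad\text{where}\quad\sum_{i\geq0}b_ix^i=\frac{(1-x^d)Q-px^{d-1}}D.
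$$
The numerator has degree $2d-1$, so $b_i=b_{i-1}+b_{i-d-1}$ for $i\geq2d$. It is thus enough to show that $b_0,\ldots,b_{2d-1}\geq0$.

For $0\leq i\leq d$, the coefficients of $x^i$ and $x^{d+i}$ in $1/D$ are $1$ and $i+1$. So for $0\leq i<d$, the coefficients of $x^i$ and $x^{d+i}$ in $(1-x^d)/D$ are $1$ and $i$. Consequently $b_i=2^{i+1}-1$ for $i<d-1$, and $b_{d-1}=m-1-p>0$. Finally, for $0\leq i<d$,
$$
b_{d+i}=\sum_{h=i+1}^{d-1}2^h+\sum_{h=0}^i2^h(i-h)-p=m-i-2-p\geq m-d-1-p\geq0.
$$

\smallskip\noindent\emph{Case 3: $e=0$.}
Using $1-y=(1-2x)/(1-x)$, we find
$$
R_0-yR_{m-1}=\frac{x\bigl(\frac{d+1}m-dx^{d-1}+(d-1)x^d\bigr)}{(1-x)(1-2x)}=\frac x{1-x}\Bigl(\frac{d+1}m\,Q-dx^{d-1}\Bigr).
$$
The polynomial in the last parentheses has degree at most $d-1$, and only its coefficient of $x^{d-1}$ can be negative. The sum of all its coefficients is $(m-d-1)/m\geq0$. So all partial sums of its coefficients are nonnegative, as required.
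\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:ineq}(i)}]
Let $W_{e,j}=\tau^jR_e-V_{e,j}$. By Lemma~\ref{lem:base}, $W_{e,0}\succeq0$. Let $j\geq1$, and suppose that $W_{e,j-1}\succeq0$ for all $e$. Multiply the two inequalities of Lemma~\ref{lem:step} by $\tau^{j-1}\succeq0$ and $\tau^j\succeq0$ respectively, and subtract~\eqref{eq:V}. This yields
$$
W_{e,j}\succeq xW_{e,j-1}+xW_{e-1,j}\succeq xW_{e-1,j}\quad(1\leq e<m),\qquad W_{0,j}\succeq yW_{m-1,j}.
$$
The series $x$ and $y$ have nonnegative coefficients and no constant term. Induction on $N$ therefore shows that $[x^N]W_{e,j}\geq0$ for all $e$ simultaneously. Taking $e=d$ proves~\eqref{eq:goal}.
\end{proof}

\subsection{Optimality}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:ineq}(ii)}]
The inequality for $n=1$ forces $1\in A$, so $A(r)\geq1=K_d(r)$ for $1\le r\leq d+1$. Suppose that $A(d+2)=1$. By Corollary~\ref{cor:mean}, $\out_A$ and $\ell-1$ then have the same total over $\HH_{d+2}$. But $\dif_d\leq\ell-1$, with strict inequality at $(d+1,1)\in\HH_{d+2}$. This contradicts~\eqref{eq:ineq}, so $A(d+2)\geq2=K_d(d+2)$.

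Next, \eqref{eq:gap} with $e=d$ shows that, for $n>d$,
$$
\sum_{\la\in\HH_n}\bigl(\dif_d(\la)-\out_{K_d}(\la)\bigr)\leq\Bigl(1-\frac1m\Bigr)2^{n-1}.
$$
Suppose that $A(r)\leq K_d(r)-1$ for all $r>r_0$. Exactly $\binom{n-1}{r-1}$ partitions in $\HH_n$ have $\la_1=r$, so only $o(2^n)$ have $\la_1\leq r_0$. By Corollary~\ref{cor:mean},
$$
\sum_{\la\in\HH_n}\bigl(\out_A(\la)-\out_{K_d}(\la)\bigr)=\sum_{\la\in\HH_n}\bigl(K_d(\la_1)-A(\la_1)\bigr)\geq(1-o(1))2^{n-1}.
$$
The two estimates contradict~\eqref{eq:ineq} for large $n$. This proves (ii).

Finally, let $A=\{1\}\cup\{a,a+b,\ldots\}$. If $a\leq d+2$ and $b\leq2^d$, then (i) applies. If $a>d+2$, then $A(d+2)<K_d(d+2)$, and if $b>2^d$, then $A(r)<K_d(r)$ for all large $r$. In both cases, (ii) shows that~\eqref{eq:ineq} fails for $f(j)=j$.
\end{proof}

\begin{remark}\label{rem:convex}
For $A=\{1\}\cup\{a,a+b,\ldots\}$, the inequalities~\eqref{eq:ineq} hold for \emph{all} nondecreasing $f$ if and only if $a\leq d+2$ and $b\leq d+1$. Sufficiency follows from Theorem~\ref{thm:LXY} and Lemma~\ref{lem:mono}, and $a\leq d+2$ is necessary by (ii). Taking $f(j)=\min(j,1)$ requires
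$$
\frac x{1-x}+\frac{x^a}{(1-x)(1-x-x^b)}=\sum_{\out_A(\la)=0}x^{\Gamma(\la)}\succeq\sum_{\dif_d(\la)=0}x^{\Gamma(\la)}=\frac x{1-x-x^{d+1}},
$$
where the sums are over nonempty partitions. This fails for $b>d+1$, because the left side then has the larger radius of convergence.
\end{remark}

\section{Proof of Theorem~\ref{thm:euler}}\label{sec:4}

Write $(z;q)_j=(1-z)(1-zq)\cdots(1-zq^{j-1})$. Let $\mu$ range over nonempty partitions into distinct parts, weighted by $x^{\Gamma_{2k-1,1}(\mu)}$. Let $\la$ range over nonempty partitions into odd parts, weighted by $x^{\Gamma_{k,2k-1}(\la)}$. We split each family into two classes and match their generating functions. The first comparison is the classical dissection behind Sylvester's bijection; see~\cite{Bes}.

\smallskip\noindent\emph{First class: $\ell(\mu)<2k-1$ and $\la_k<2k-1$.}
Here both statistics equal the size. For $1\leq j<k$, the partitions $\mu$ with $2j-1$ or $2j$ parts contribute $x^{j(2j-1)}/(x;x)_{2j}$. Now consider those $\la$ for which $j$ is the largest index with $\la_j\geq2j-1$. They consist of $j$ odd parts that are at least $2j-1$, followed by any number of odd parts that are at most $2j-1$. They contribute
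$$
\frac{x^{j(2j-1)}}{(x^2;x^2)_j(x;x^2)_j}=\frac{x^{j(2j-1)}}{(x;x)_{2j}}.
$$

\smallskip\noindent\emph{Second class: $\ell(\mu)\geq2k-1$ and $\la_k\geq2k-1$.}
Write $\mu_{2k-1}=c+1$ with $c\geq0$. For $i\leq2k-2$, the positive difference $\mu_i-\mu_{i+1}$ contributes $x^i/(1-x^i)$. The parts after $\mu_{2k-1}$ form a subset of $\{1,\ldots,c\}$, and each contributes $x$. The total is
$$
\frac{x^{(k-1)(2k-1)}}{(x;x)_{2k-2}}\sum_{c\geq0}x^{(2k-1)(c+1)}(1+x)^c=\frac{x^{k(2k-1)}}{(x;x)_{2k-2}\,(1-x^{2k-1}-x^{2k})}.
$$
Likewise, write $\la_k=2k-1+2c$ with $c\geq0$. For $i<k$, the even difference $\la_i-\la_{i+1}$ contributes $1/(1-x^{2i})$. Among the parts after $\la_k$, those smaller than $2k-1$ are counted in full. Each of the others has one of $c+1$ sizes and contributes $x^{2k-1}$. The total is
$$
\frac1{(x^2;x^2)_{k-1}(x;x^2)_{k-1}}\sum_{c\geq0}\frac{x^{k(2k-1+2c)}}{(1-x^{2k-1})^{c+1}}=\frac{x^{k(2k-1)}}{(x;x)_{2k-2}\,(1-x^{2k-1}-x^{2k})}.
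$$
The two totals agree, which proves the theorem.\qed

\section{Further remarks}\label{sec:5}

We end by returning to the three problems raised in~\cite{LXY}, and by noting one case that our results leave undecided.

\begin{enumerate}
\item The first problem asks for a generating function proof of the last assertion of Theorem~\ref{thm:LXY}. By~\eqref{eq:dif}, the partitions with $\dif_d\geq j$ have perimeter generating function $\tau^jy/(1-y)$, which we expand using~\eqref{eq:tau}. For $A=M_d$ we have $s_k-k=1+\lfloor(k-1)/d\rfloor$ in~\eqref{eq:tail}, and the binomial coefficient there counts the nonnegative solutions of $z_1+\cdots+z_j=k-1$. Hence, for $j\geq1$,
$$
\sum_{\dif_d(\la)\geq j}x^{\Gamma(\la)}-T_{M_d,j}=\sum_{z_1,\ldots,z_j\geq0}x^{j+\sum z_i}\,\frac{y^{1+\sum\lfloor z_i/d\rfloor}-y^{1+\lfloor(\sum z_i)/d\rfloor}}{1-y}.
$$
Each term has nonnegative coefficients, and each vanishes when $j=1$. Listing $\HH_n$ in increasing order of each statistic and matching the two lists gives a bijection with the stated properties.

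\item The second problem asks for the joint distribution of $\dif_d$ and $\out_{M_d}$. Put
$$
\gamma=\frac{p(1-z^d)+z^d}{1-z},\qquad E=\frac1{1-qx\gamma},\qquad\alpha=\frac{xzE}{1-z},\qquad\beta=x\gamma E.
$$
For a series $G(z)$, let $G_{[r]}=\frac1{d+1}\sum_{\omega^{d+1}=1}\omega^{-r}G(\omega z)$ be the sum of its terms with $z$-exponent congruent to $r$ modulo $d+1$. Then
$$
\sum_{\la\neq\emptyset}p^{\dif_d(\la)}q^{\out_{M_d}(\la)}x^{\ell(\la)}z^{\la_1}=q\alpha+\frac{(1-q)\,\alpha_{[1]}\,E}{1-(1-q)\,\beta_{[0]}}.
$$
To see this, read the parts in increasing order, so that each difference contributes $\gamma$. Write the weight $1$ of a part in $M_d$ as $q+(1-q)$, and call the part marked if the second summand is chosen. Then every unmarked part has weight $q$, and the partitions without marks give $q\alpha$. Otherwise, cut after each marked part. The first piece gives $(1-q)\alpha_{[1]}$, each later piece ending in a mark gives $(1-q)\beta_{[0]}$, and the unmarked remainder gives $E$. This proves the formula. Setting $z=x$ and dividing by $x$ yields a rational generating function for the joint distribution over $\HH_n$.

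\item The third problem concerns the numbers of repeated part sizes and of even part sizes. These are equidistributed both for fixed size~\cite{Wilf} and for fixed perimeter~\cite{LXY}, and a common generalization is sought. Theorem~\ref{thm:euler} answers this only for the partitions on which these statistics vanish. The gradings in that theorem cannot serve for all partitions, since $16$ partitions have $\Gamma_{3,1}=7$ while $15$ have $\Gamma_{2,3}=7$. We leave the full question open.

\item Theorem~\ref{thm:ineq} does not decide every set $A$, since $A(r)-K_d(r)$ may take both signs. For $f(j)=j$, Corollary~\ref{cor:mean} and~\eqref{eq:U} give an exact criterion: \eqref{eq:ineq} holds if and only if
$$
\sum_{r=1}^n\binom{n-1}{r-1}A(r)\geq2^{n-1}+(n-d-1)_+\,2^{n-d-2}\qquad\text{for all }n\geq1.
$$
We do not know an equally explicit criterion for the increasing convex order.
\end{enumerate}

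\end{document}
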